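\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{fan-lemma}{Fan's Lemma}

\begin{document}

\title[Ky Fan's lemma for all symmetric triangulations]{A Constructive Form of
Ky Fan's Lemma for All Symmetric Triangulations, with Matching Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a constructive form of the lemmas of Ky Fan and Tucker for every
symmetric triangulation $K$ of $S^n$, without the flag of hemispheres required
by Prescott and Su. The number of labels our procedure reads is at most the
treedepth of the graph of $K$ modulo the antipodal map. Up to a constant
factor, this is optimal on every symmetric triangulation of $S^2$ when twelve
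pairs of labels are allowed. It is optimal in every dimension after a bounded
number of barycentric subdivisions, which cannot be omitted for $n\ge3$. With
$N$ vertices, the worst-case cost has order $\log N$, $\sqrt N$ and $N$ for
$n=1$, $n=2$ and $n\ge3$, even for randomized procedures.
\end{abstract}

\maketitle

\section{Introduction}

Many consequences of the Borsuk--Ulam theorem can be derived from a statement
about labelled triangulations, and a procedure for that statement turns them
into algorithms. In such applications the triangulation is known in advance,
while each label is obtained by evaluating a function or by questioning a
participant. It is therefore natural to ask on which triangulations a procedure
exists, and how many labels it has to read. We study both questions for the
following statement.

\begin{fan-lemma}[\cite{fan}]
Label the vertices of a centrally symmetric triangulation of $S^n$ by
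$\pm1,\dots,\pm m$, so that antipodal vertices always receive opposite labels
and adjacent vertices never do. Then the number of $n$-simplices labelled
$k_0,-k_1,\dots,(-1)^nk_n$ with $0<k_0<\dots<k_n$ is odd.
\end{fan-lemma}

For $m=n$ no such simplex can exist, so every labelling that is opposite at
antipodal vertices is also opposite at the ends of some edge. This is Tucker's
lemma \cite{tucker}.

Fan worked with subdivisions of the octahedral sphere, but his lemma is known
in the generality stated here; see \cite{dgmm}. The constructive proofs are
less general. Freund and Todd \cite{freund-todd} proved Tucker's lemma for
refinements of the octahedral sphere. Prescott and Su \cite{prescott-su} proved
Fan's lemma by following a path through a flag of hemispheres contained in the
triangulation, and raised the problem of treating all symmetric triangulations.
Kaiser and Stehl\'{\i}k \cite{kaiser-stehlik} gave a proof by bistellar moves,
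which needs an additional hypothesis when $n\ge4$.

The number of labels that must be read has been determined on grids
\cite{hpv,crescenzi-silvestri,chen-teng}, in the case of Tucker's lemma by
Deng, Qi, Saberi and Zhang \cite{dqsz}. The closest result for general
triangulations is due to Friedl, Ivanyos, Santha and Verhoeven \cite{fisv}.
They solve Sperner's problem on a pseudomanifold by recursive separation, once
the boundary labels are known; their lower bounds concern the planar grid.

We first remove the flag of hemispheres from the theorem of Prescott and Su
(Theorem \ref{thm:main}). On any symmetric triangulation $K$, our procedure
reads at most $\td(K)$ labels, where $\td(K)$ is the treedepth of the graph of
$K$ with antipodal vertices identified.

We then show that treedepth is the true cost on individual triangulations. For
every symmetric triangulation of $S^2$ and every $m\ge12$, no procedure does
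better by more than an absolute constant factor (Theorem \ref{thm:plane}). The
same holds for all $n$ and all $m\ge n$, with a constant depending on $n$, once
the triangulation has been barycentrically subdivided a bounded number of times
(Theorem \ref{thm:sd}). Without subdivision it is false for every $n\ge3$ and
every fixed $m$.

Finally, we find the worst case over triangulations with $N$ vertices (Theorem
\ref{thm:worst}). On $S^2$ it is always enough to read $O(\sqrt N)$ labels. From
dimension three on, there are triangulations of bounded degree on which even a
randomized procedure saves only a constant factor over reading every label.

\section{Terminology}

Throughout, $n\ge1$. A triangulation $K$ of $S^n$ is {\em symmetric} if the
antipodal map acts on it simplicially. No simplex then contains two antipodal
vertices. We do not assume that $K$ is piecewise linear (PL). Its $r$-th
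barycentric subdivision is written $\sd^rK$.

A {\em labelling} is a map $\lambda$ from the vertices to
$\{\pm1,\dots,\pm m\}$ with $\lambda(-v)=-\lambda(v)$. An edge is
{\em complementary} if its ends have opposite labels, and a {\em Fan labelling}
is one with no complementary edge. A simplex is {\em alternating} if its labels
have distinct magnitudes and their signs alternate as the magnitude increases.
It is {\em positive} or {\em negative} according to the first of these signs.

A {\em procedure} knows $K$ and $m$, and reads labels one at a time, choosing
each vertex in the light of earlier answers. It is deterministic unless we say
otherwise. For $m>n$, its task is to name an alternating $n$-simplex of a Fan
labelling. For $m=n$, its task is to name a complementary edge of a labelling.
In both cases we call the object sought a {\em solution}, and we let $Q_m(K)$
be the least number of reads with which some procedure always finds one.
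Clearly $Q_m(K)\le Q_{m+1}(K)$ for $m>n$.

The {\em treedepth} $\td(G)$ of a graph is $0$ if $G$ has no vertices, is
$1+\min_v\td(G-v)$ if $G$ is connected, and is the maximum over the components
otherwise. Equivalently, it is the least height of an {\em elimination forest}.
This is a rooted forest on $V(G)$ such that each edge of $G$ joins a node to
one of its ancestors; the height is the largest number of nodes on a branch.
Treedepth does not increase on passing to a minor, and deleting a vertex lowers
it by at most one; see \cite{sparsity}.

Let $\bar K$ be the graph whose nodes are the antipodal pairs of vertices of
$K$, two pairs being adjacent if an edge of $K$ joins them. We put
$\td(K)=\td(\bar K)$.

\section{Fan's Lemma Without Hemispheres}

\begin{theorem}\label{thm:main}
Let $K$ be any symmetric triangulation of $S^n$. Every Fan labelling of $K$ has
an odd number of positive alternating $n$-simplices, and as many negative ones.
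There is a procedure that, for any labelling, reads at most $\td(K)$ labels and
returns either a complementary edge or an alternating $n$-simplex of each sign.
In particular, $Q_m(K)\le\td(K)$ for all $m\ge n$.
\end{theorem}

The parity statement is known, and we recall its proof by chains, in the manner
of \cite{matousek,hssz}. The search is a recursive separation, as in
\cite{fisv}. A sphere has no boundary from which to start the recursion, so we
start from a provisional labelling and replace its labels by the true ones, one
pair at a time. The procedure needs the parity statement only for the
provisional labelling, where it can also be checked in advance by counting.

\begin{proof}
Consider a $d$-simplex with $d\ge1$ and no complementary edge, and list the
signs of its labels in order of magnitude. If they alternate, exactly one facet
is positive alternating. If not, two consecutive signs agree. An alternating
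facet must omit one of these two, and both omissions give the same list, so the
number of positive alternating facets is $0$ or $2$.

Take chains modulo $2$, let $\nu$ be the antipodal map, and let $\alpha_d(c)$
be the number modulo $2$ of positive alternating simplices in a $d$-chain $c$.
Since $\nu$ exchanges positive and negative alternating simplices, every Fan
labelling satisfies
\begin{equation}\label{eq:stokes}
\alpha_{d-1}(\partial c)=\alpha_d(c+\nu c).
\end{equation}
Let $z_0$ be the sum of two antipodal vertices. The reduced homology of $K$
vanishes below dimension $n$. So for $d=1,\dots,n$ we can choose $c_d$ with
$\partial c_d=z_{d-1}$, and then $z_d=c_d+\nu c_d$ is again a $\nu$-invariant
cycle. By \eqref{eq:stokes}, $\alpha_n(z_n)=\dots=\alpha_0(z_0)=1$. Thus $z_n$
is a nonzero $n$-cycle, and so it is the sum of all the $n$-simplices. This
proves the parity statement.

Fix an elimination tree of height $\td(K)$ for the connected graph $\bar K$.
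The vertices of a simplex give nodes on a single branch, and we call the lowest
of these its {\em anchor}. Give the $i$-th antipodal pair the provisional
labels $\pm(m+i)$. The {\em current labelling} uses true labels on the pairs
read so far and provisional labels elsewhere. The {\em weight} of a node $x$ is
the number modulo $2$ of positive alternating $n$-simplices of the current
labelling that are anchored at $x$ or at a descendant of $x$.

The procedure descends the tree. On arrival at $x$, the following will hold:
\begin{enumerate}[(a)]
\item the pairs read are exactly the proper ancestors of $x$;
\item the current labelling is a Fan labelling;
\item $x$ has weight $1$.
\end{enumerate}
At the root these conditions follow from the parity statement.

Read the pair $x=\{v,-v\}$. If a complementary edge appears, both of its labels
are true labels, and we return it. Otherwise we claim that $x$ still has weight
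$1$. Only simplices containing $v$ or $-v$ have changed, and all of these are
anchored at or below $x$. Let $c$ be the sum of the $n$-simplices containing
$v$. The contribution of the changed simplices to the weight is
$\alpha_n(c+\nu c)=\alpha_{n-1}(\partial c)$. But $\partial c$ is the link of
$v$, which contains neither $v$ nor $-v$. This proves the claim.

If a positive alternating $n$-simplex is anchored at $x$, then all its labels
have been read, and we return it with its antipode. If not, some child of $x$
has weight $1$, and we move there. The descent stops after at most $\td(K)$
reads.
\end{proof}

Any elimination tree can be used, with its height in place of $\td(K)$. After a
preprocessing step that does not depend on the labelling, the procedure
examines only simplices containing a vertex that it reads. Indeed, list the $N$
nodes in depth-first order, and keep the parities of the numbers of positive
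alternating simplices anchored at them in a binary tree of partial sums. A
weight is then a sum over an interval, and a child of weight $1$ is found by
bisection. If each vertex lies in at most $\Delta$ simplices and $n$ is fixed,
each read is followed by $O(\Delta\log N+\log^2N)$ operations.

\section{Two-Dimensional Spheres}

On $S^2$ the bound of Theorem \ref{thm:main} has the right order for every
triangulation.

\begin{theorem}\label{thm:plane}
If $K$ is a symmetric triangulation of $S^2$ and $m\ge12$, then
$$\td(K)/1320\le Q_m(K)\le\td(K).$$
\end{theorem}

Lower bounds on grids \cite{hpv,crescenzi-silvestri} hide the solution at the
end of a thick path. An arbitrary triangulation may leave no room for such
paths. Our adversary instead contracts the triangulation until the vertices
read so far are either identified or far apart. It then combines a
three-coloring of the contracted triangulation with a slowly varying
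correction, which conceals the colors of the isolated vertices.

By a {\em plane triangulation} we mean a triangulated disc with exactly three
boundary vertices. These are its {\em corners} $a_0,a_1,a_2$, and its other
vertices are {\em inner}.

\begin{lemma}\label{lem:retract}
Let $T'$ be the disc bounded by a $3$-cycle in a plane triangulation $T$. There
is a simplicial retraction $T\to T'$ that maps the corners of $T$ bijectively
to those of $T'$, and maps each triangle outside $T'$ to a vertex or an edge of
$\partial T'$.
\end{lemma}

\begin{proof}
Either $T$ is a single triangle or its graph is $3$-connected. So there are
three disjoint paths, possibly trivial, from the corners of $T$ to those of
$T'$. Each region into which they cut $T\setminus T'$ has all its boundary
vertices on two of the paths. Send each path to its end in $T'$, and send the
vertices inside a region to the end of one of its two paths.
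\end{proof}

\begin{lemma}\label{lem:equator}
Let $K$ be a symmetric triangulation of $S^2$. There is a chordless cycle
$E=x_1\cdots x_{2k}$ in $K$, with $k\ge2$ and $x_{i+k}=-x_i$, that divides $K$
into discs $D$ and $-D$ and has the following property. Put
$$X_1=\{x_1\},\qquad X_2=\{x_2,\dots,x_k\},\qquad X_0=-(X_1\cup X_2).$$
There is a simplicial map $\pi$ from $D$ to a plane triangulation $T$ such that
$\pi(X_i)=\{a_i\}$ for each $i$, and the inner vertices of $T$ induce a graph
of treedepth at least $\td(K)/22$.
\end{lemma}

\begin{proof}
Let $k\ge2$ be the least distance between antipodal vertices. A path attaining
it, followed by its antipode, is a closed walk $E$, which we index modulo $2k$.
Any $k$ consecutive edges of $E$ join antipodal vertices and so form a shortest
path. Hence $E$ is a cycle, and distances along $E$ equal distances in $K$. In
particular $E$ has no chord. The antipodal map has no fixed point, so it
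exchanges the two discs bounded by $E$. Let $D$ be one of them, and let
$D^\circ$ be the graph induced on its interior vertices. We claim that
\begin{equation}\label{eq:three}
\td(K)\le k+\td(D^\circ),\qquad k\le2\td(D),\qquad \td(D)\le5\td(D^\circ),
\end{equation}
where $\td(D)$ refers to the graph of $D$.

The first inequality follows by deleting the $k$ pairs on $E$. For the second,
let $s=\lfloor k/2\rfloor$ and cut $E$ at $x_0,x_s,x_k,x_{k+s}$ into four
closed arcs. In a triangulated disc, a vertex set separating two opposite arcs
contains a path between the other two, so here it has at least $s+1$ vertices.
By Menger's theorem, each pair of opposite arcs is joined by $s+1$ disjoint
paths. Every path of one family meets every path of the other. After at most
$s$ vertex deletions, both families still have untouched paths, and all the
untouched paths lie in one component. Therefore $\td(D)\ge s+1$.

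For the third inequality, the interior neighbors of each $x\in E$ form a
nonempty path $P_x$, and the paths of consecutive vertices of $E$ meet. An
interior vertex lies on at most four paths $P_x$, since its neighbors on $E$
are pairwise at distance at most two along $E$. Replace each vertex of
$D^\circ$ by a clique of size five and each edge by a complete bipartite graph.
The resulting graph has treedepth at most $5\td(D^\circ)$. It has $D$ as a
minor, with disjoint copies of the paths $P_x$ representing the vertices of
$E$. This proves \eqref{eq:three}, and hence $\td(D^\circ)\ge\td(K)/11$.

Now contract each arc $X_i$ in $D$ to a vertex $a_i$. Since $E$ has no chord,
no loops arise, and parallel edges arise only between an interior vertex $z$
and some $a_i$. The maximal discs bounded by two parallel edges have disjoint
interiors. Call the set of vertices inside such a disc a {\em pocket}. Collapse
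each of these discs to the edge $za_i$, sending its pocket to $a_i$. This gives
a simplicial map $\pi$ onto a plane triangulation $T$, whose inner vertices
induce a subgraph $M$ of $D^\circ$. A pocket is joined to the rest of $D^\circ$
only through its vertex $z\in M$. Hanging its elimination forest below $z$
shows that
$$\td(D^\circ)\le\td(M)+\max_P\td(P),$$
where $P$ runs over the pockets. If $\td(M)\ge\td(D^\circ)/2$, we are done.

Otherwise some pocket $P$ has $\td(P)\ge\td(D^\circ)/2$. In $D$ it is the
vertex set of an open region $\Omega$ bounded by two edges at $z$ and a subpath
of $X_0$ or $X_2$. This subpath is a shortest path, so it has at most two
edges. Renumber $E$ so that it is $x_0x_1$ or $x_0x_1x_2$, and repeat the
construction with the new sets $X_i$. Now $x_0,x_1,x_2$ lie in different sets
$X_i$. Every edge inside $\Omega$ has an end in $P$ or is $zx_1$, so none of
them acquires a parallel edge. Also $\Omega$ borders the edge $x_0x_1$, which
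lies in no collapsed disc. Hence $\Omega$ is outside all the collapsed discs,
and $P$ is contained in the new graph $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
It suffices to prove the lower bound for $m=12$. Take $E,D,T,\pi$ from Lemma
\ref{lem:equator}. We may suppose that all reads are in $D$, and that the
vertices of $E$ have been read free of charge. The adversary will change $T$
and $\pi$, always keeping $\pi$ simplicial with $\pi(X_i)=\{a_i\}$.

\smallskip\noindent{\em The labellings.}
Encode labels by {\em phases} in $\Z/24$: for $0\le j<12$, the phases $j$ and
$j+12$ stand for the labels $j+1$ and $-(j+1)$. An edge is complementary
exactly when its phases differ by $12$. Along any other oriented edge the phase
has a unique {\em increment} in $\{-11,\dots,11\}$. Up to a shift by $12$, an
alternating triangle has phases $a,c,b+12$ with $0\le a<b<c<12$, so its
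increments sum to $\pm24$.

Let $t$ be a triangle ($2$-simplex) of $T$. Retracting onto $t$ by Lemma
\ref{lem:retract} gives a coloring $\chi_t:V(T)\to\Z/3$ with $\chi_t(a_i)=i$,
in which $t$ is the only triangle with three colors. Let $p$ be $2$ on $X_1$
and $-X_2$, be $-2$ on $X_2$ and $-X_1$, and be $0$ on the interior vertices of
$D$. A {\em correction} on a set of vertices of $D$ containing $E$ is a
function $g$ with values in $\{-8,\dots,8\}$ that vanishes on $E$ and satisfies
$|g(x)-g(y)|\le d_D(x,y)$, where $d_D$ is graph distance. Any correction
extends to all vertices of $D$, by the formula
$\min\{8,\min_x(g(x)+d_D(x,\cdot))\}$.

Given $t$ and a correction $g$ on all of $D$, define phases by
\begin{equation}\label{eq:phase}
\theta(x)=8\chi_t(\pi(x))+p(x)+g(x).
\end{equation}
On $X_1,X_2,-X_1,-X_2$ these are $10,14,22,2$, so they extend to a labelling of
$K$. Along an oriented edge of $D$, represent the change in $\chi_t\circ\pi$ by
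$0$ or $\pm1$. The changes in the three terms of \eqref{eq:phase} then add up
to $0$, $\pm4$ or $\pm8$ on an edge of $E$. On any other edge their sum has
absolute value at most $8+2+1=11$, because $E$ has no chord. So this sum is the
increment, and we have a Fan labelling. The increments sum to zero around any
triangle with at most two colors. Consequently, {\em every alternating triangle
in $D$ is mapped by $\pi$ onto $t$.}

\smallskip\noindent{\em The moves.}
The adversary keeps a set $U$ of inner vertices of $T$, initially all of them.
Let $\Phi$ be the treedepth of the graph they induce. A {\em move} at an edge
$uv$, with $u$ inner, is made as follows. The discs bounded by $3$-cycles
through $uv$ form two nested families, one on each side of $uv$. Let $uvz$ and
$uvz'$ bound the largest disc on each side. Delete $u,v,z,z'$ from $U$. The
remainder falls into three mutually nonadjacent parts: one inside each disc,
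and one outside both. Replace $U$ by a part of largest treedepth, so that
$\Phi$ falls by at most $4$.

If the chosen part lies inside a disc, retract $T$ onto that disc by Lemma
\ref{lem:retract}, and call the image of $a_i$ again $a_i$. Otherwise, replace
each of the two discs by a single triangle and contract $uv$. Just before the
contraction, $uv$ lies in only two $3$-cycles, so the result is a plane
triangulation. Sending $u$ and the vertices inside both discs to $v$ maps $T$
simplicially onto it. In either case, replace $T$ by the new triangulation and
compose $\pi$ with the map.

Let $T^*$ be the graph of $T$ with its three corners identified. A move at $uv$
induces a map from the old $T^*$ to the new one that increases no distance and
identifies $u$ with $v$. Let $S$ be the image in $T^*$ of the vertices read so
far; initially $|S|=1$. Call the position {\em clean} if distinct elements of
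$S$ are at distance at least $16$.

When a new label is requested, the adversary adds the image of its vertex to
$S$, and makes the position clean before answering. Whenever two elements of
$S$ are at distance at most $15$, it identifies them by at most $15$ moves along
a shortest path. Each identification lowers $|S|$, and each request raises
$|S|$ by at most one. Thus $q$ reads cause at most $15q$ moves, after which
\begin{equation}\label{eq:potential}
\Phi\ge\td(K)/22-60q.
\end{equation}

\smallskip\noindent{\em The answers.}
Call a vertex that has been read {\em settled} if $\pi$ maps it to a corner.
The adversary keeps a correction $g$ on the settled vertices, and maintains two
conditions:
\begin{enumerate}[(a)]
\item a settled vertex $x$ with $\pi(x)=a_i$ was given the phase $8i+p(x)+g(x)$;
\item every other vertex read was given the phase $0$.
\end{enumerate}
In a clean position we have the following freedom. Give the unsettled vertices
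that have been read any values in $\{-8,0,8\}$ depending only on their images
in $T$. Then $g$ remains a correction, since vertices with different images in
$S$ are at distance at least $16$ in $D$.

Suppose that $y$ is requested and the resulting moves have been made. If a
previously unsettled vertex $x$ is now mapped to $a_i$, let $g(x)$ be the
element of $\{-8,0,8\}$ congruent to $-8i$ modulo $24$. Then (a) holds for $x$,
and $g$ is a correction because the position before the request was clean. If
$y$ is now mapped to a corner, extend the correction to $y$ and answer
according to (a). Otherwise answer with the phase $0$.

After any answer, let $t$ be any triangle of $T$. For each unsettled vertex $x$
that has been read, take $g(x)\in\{-8,0,8\}$ congruent to $-8\chi_t(\pi(x))$,
and extend this correction to $D$. Then \eqref{eq:phase} is a Fan labelling
that agrees with every answer. If $\Phi>0$, then $T$ has an inner vertex and
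hence two distinct triangles. These give two labellings with no common
solution, so the procedure cannot yet stop. By \eqref{eq:potential}, it needs
at least $\td(K)/1320$ reads.
\end{proof}

\section{Subdivided Spheres}

The next theorem covers all higher dimensions, and includes Tucker's lemma.

\begin{theorem}\label{thm:sd}
For each $n\ge2$ there are an integer $r$ and a constant $c>0$ with the
following property. If $L$ is any symmetric triangulation of $S^n$ and
$K=\sd^rL$, then
$$c\,\td(K)\le Q_m(K)\le\td(K)\qquad\text{for all }m\ge n.$$
\end{theorem}

Here we do hide the solution at the end of a path, following Hirsch,
Papadimitriou and Vavasis \cite{hpv}. The adversary that steers the path is of
the kind used for Tseitin formulas; see Galesi, Talebanfard and Tor\'an
\cite{gtt}. The main task is to build a symmetric labelling around the path
with no other solutions, using a number of subdivisions that does not depend on
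$L$.

Call the $n$-simplices of $L$ {\em cells} and its $(n-1)$-simplices
{\em walls}. The {\em dual graph} joins cells that share a wall. Its quotient
$\Gamma$ by the antipodal map is a connected multigraph without loops. A
{\em flow} is an integer function $x$ on ordered pairs of adjacent cells with
$$x(\sigma',\sigma)=-x(\sigma,\sigma')=x(-\sigma,-\sigma').$$
Its divergence is $\dv x(\sigma)=\sum_{\sigma'}x(\sigma,\sigma')$. Let
$[\sigma]$ be the function that is $1$ at $\sigma$, $-1$ at $-\sigma$ and $0$
elsewhere. For a walk $W$ from $\sigma$ to $\sigma'$ in the dual graph, let
$\langle W\rangle$ be the flow that sends one unit forward along $W$ and one
unit backward along $-W$. Then $\dv\langle W\rangle=[\sigma]-[\sigma']$. Having
fixed a cell $\sigma_0$, we call a cell a {\em leak} of $x$ if $\dv x$ differs
from $[\sigma_0]$ there.

\begin{lemma}\label{lem:flow}
Given $n\ge2$ and $B\ge1$, there is an $r$ such that the following holds for
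all $L$ and $\sigma_0$ and for $m\in\{n,n+1\}$. To each flow $x$ with
$|x|\le B$ one can assign a labelling $\lambda_x$ of $\sd^rL$, which is a Fan
labelling if $m=n+1$, so that
\begin{enumerate}[(a)]
\item the labels in a closed cell depend only on the values of $x$ across its
walls;
\item every solution has a vertex in the interior of a leak of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the unit $\ell_1$-sphere in $\R^n$, triangulated with vertices
$\pm e_1,\dots,\pm e_n$. Orient $\Sigma$ and $S^n$. For $d<n$, send the
barycenters of each antipodal pair of $d$-simplices of $L$ to $e_{d+1}$ and
$-e_{d+1}$, in either order. This defines an equivariant simplicial map $g$
from the subdivided $(n-1)$-skeleton of $L$ to $\Sigma$. Let $\delta(\sigma)$
be its degree on $\partial\sigma$.

For adjacent cells $\sigma,\sigma'$, orient their common wall as part of
$\partial\sigma$. Let $a(\sigma,\sigma')$ be the signed number of simplices of
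the subdivided wall that $g$ maps onto $\{e_1,\dots,e_n\}$ or
$\{-e_1,\dots,-e_n\}$. The antipodal maps of $S^n$ and $\Sigma$ have opposite
degrees, so $a$ is a flow. Moreover $|a|\le n!$ and $\dv a=2\delta$.

It follows that each node of $\Gamma$ meets an even number of edges on which
$a$ is odd. Doubling all the other edges gives a connected Eulerian multigraph.
Lift an Euler tour to a walk $W$ from $\sigma_0$ to $\sigma_0$ or $-\sigma_0$.
Then $\langle W\rangle\equiv a\pmod2$, so
$$y=-\tfrac12\bigl(a+\langle W\rangle\bigr)$$
is a flow, with $|y|\le n!$.

Given $x$, change $g$ in the interior of each wall so as to add
$(x+y)(\sigma,\sigma')$ to the degree on $\partial\sigma$. This can be done by
pinching off a small sphere from the wall and mapping it to $\Sigma$ with the
required degree. We make the change on one wall of each antipodal pair and
extend equivariantly. Since $x+y$ is a flow, this has the required effect on
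the other wall too. The new map $f$ has degree
$$\delta+\dv(x+y)=\dv x-\tfrac12\dv\langle W\rangle$$
on the boundaries of the cells. If $W$ were closed, then for $x=0$ all these
degrees would vanish, and $f$ would extend to an equivariant map
$S^n\to\Sigma$. The Borsuk--Ulam theorem forbids this. So $W$ ends at
$-\sigma_0$, and the degrees are $\dv x-[\sigma_0]$.

Extend $f$ equivariantly over the cells. Map a cell that is not a leak into
$\Sigma$. On a pair of leaks, extend by coning to $e_{n+1}$ and $-e_{n+1}$. We
obtain a map to the unit $\ell_1$-sphere in $\R^{n+1}$ whose last coordinate
vanishes outside the interiors of the leaks.

These choices can be made uniformly. An ordering of the antipodal pairs of
vertices identifies each simplex of $L$ with a standard simplex. In these
coordinates there are finitely many possibilities for $g$ on a wall, and
finitely many for the degree to be added. Fix one modification for each case.
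There are then finitely many possibilities for $f$ on the boundary of a cell,
and we fix one extension for each. Apply these rules to a fixed member of each
antipodal pair. The restriction of $f$ to a cell now depends on $x$ only across
its walls, and belongs to a finite list of maps depending only on $n$ and $B$.
By uniform continuity there is an $r=r(n,B)$ such that
$\|f(u)-f(v)\|_\infty<2/(n+1)$ for every edge $uv$ of $\sd^rL$.

For $m=n+1$, label a vertex $v$ by $\pm i$, where $f_i(v)$ is the first
coordinate of largest absolute value and $\pm$ is its sign. That absolute value
is at least $1/(n+1)$, so no edge is complementary. An alternating $n$-simplex
uses one of the labels $\pm(n+1)$, and these occur only in the interiors of
leaks. For $m=n$, replace the labels $\pm(n+1)$ by $\pm1$. A complementary edge
must then have an end whose label was replaced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sd}]
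Take $r$ from Lemma \ref{lem:flow} with $B=1$. We may assume that $m\le n+1$.
For a connected multigraph $H$, put $\rho(H)=0$ if $H$ has no edges, and
otherwise put
$$\rho(H)=1+\min_e\max_{H'}\rho(H'),$$
where $e$ runs over the edges and $H'$ over the components of $H-e$. Let $C$ be
the number of vertices in the $r$-th barycentric subdivision of an $n$-simplex.
We show that
\begin{equation}\label{eq:rho}
\td(K)\le C(\rho(\Gamma)+1),\qquad \rho(\Gamma)\le(n+1)Q_m(K).
\end{equation}
Since $\rho(\Gamma)\ge1$, the theorem follows.

Let $A$ be a set of edges of $\Gamma$, that is, of antipodal pairs of walls.
For a component $H$ of $\Gamma-A$, let $G(A,H)$ be the subgraph of $\bar K$
induced by the vertices that lie in cells of $H$ but on no wall of $A$. In a
triangulated manifold, the cells containing a point are connected through the
walls containing that point. So for fixed $A$, the graphs $G(A,H)$ are disjoint
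and mutually nonadjacent. If $H$ is a single node, then $G(A,H)$ has at most
$C$ nodes. Otherwise let $e$ attain the minimum in $\rho(H)$. Deleting the at
most $C$ nodes on $e$ leaves the graphs $G(A\cup\{e\},H')$. By induction
$\td(G(A,H))\le C(\rho(H)+1)$, which gives the first inequality.

By Lemma \ref{lem:flow}, a procedure that reads $q$ labels finds a pair of
leaks of any flow $x$ with $|x|\le1$ by asking for its values on at most
$(n+1)q$ edges of $\Gamma$. We answer these questions as follows. Keep a
connected subgraph $H$ of $\Gamma$, none of whose edges has been asked about.
Keep also a walk $W$ from $\sigma_0$ whose image in $\Gamma$ is a path meeting
$H$ exactly in its last node. Initially $H=\Gamma$ and $W$ is trivial.

If the edge $e$ in question belongs to $H$, choose a component $H'$ of $H-e$
with $\rho(H')\ge\rho(H)-1$. Extend $W$ by the lift of a shortest path in $H$
to $H'$, and replace $H$ by $H'$. In all cases answer according to
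$\langle W\rangle$. Earlier answers remain correct, since the extension uses
only edges of the old $H$.

The only leaks of $\langle W\rangle$ are the last cell of $W$ and its antipode.
As long as $H$ has an edge, a further step in $H$ changes the leaks without
changing any answer. So at least $\rho(\Gamma)$ questions are needed, and
\eqref{eq:rho} is proved.
\end{proof}

The subdivisions in Theorem \ref{thm:sd} cannot be omitted. For Tucker's lemma
with $n\ge2$, start with the octahedral sphere, and perform symmetric stellar
subdivisions inside two opposite facets so as to create a long path. The
treedepth can be made arbitrarily large. Yet two of the $n+1$ original vertex
pairs have labels of equal magnitude, so $Q_n(K)\le n+1$.

For Fan's lemma with $n\ge3$, let $K$ be the join $C*C'*O$, where $C$ and $C'$
are symmetric cycles of length $2k$ and $O$ is the octahedral $(n-4)$-sphere
(empty if $n=3$). Then $\bar K$ contains $K_{k,k}$, so $\td(K)\ge k$. We claim
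that $Q_m(K)=O(m\log k)$ for every $m>n$.

Fix an arc of $C$ from $v$ to $-v$, and put $\Lambda=\{\lambda(v)\}$. As long
as $-\lambda(v)\notin\Lambda$, bisection on this arc finds an edge with one
label in $\Lambda$ and one outside it, and we add the latter to $\Lambda$.
After at most $2m$ rounds we have a sequence of labels from $\lambda(v)$ to
$-\lambda(v)$ in which consecutive terms label a known edge. This sequence and
its negative label a symmetric cycle $C_0$. Construct $C_0'$ from $C'$ in the
same way, and read the labels of $O$. Every simplex of $C_0*C_0'*O$ has the
same labels as a known simplex of $K$. So this join has a Fan labelling, and
the alternating $n$-simplex given by Theorem \ref{thm:main} yields one in $K$.

\section{The Worst Case}

\begin{theorem}\label{thm:worst}
Fix $n$, and let $m\ge n$. The maximum of $Q_m(K)$ over the symmetric
triangulations of $S^n$ with at most $N$ vertices is
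$$\Theta(\log N)\ \text{ if }n=1,\qquad \Theta(\sqrt N)\ \text{ if }n=2,\qquad
\Theta(N)\ \text{ if }n\ge3,$$
with constants depending only on $n$. The lower bounds hold on triangulations
whose vertex degrees are bounded in terms of $n$, and for randomized procedures
that succeed with probability at least $1/2$ on each labelling.
\end{theorem}

Adiprasito, Lackenby, Souto and Yashfe \cite{alsy} constructed triangulations
of bounded degree whose dual graphs are expanders, in every dimension $n\ge3$.
We build triangulations of this kind which also contain many short symmetric
loops. Passing to the antipode reverses a flow, so these loops turn integer
flows into flows modulo $2$. Aisenberg, Bonet and Buss \cite{abb} used the same
reversal to prove that Tucker's problem is PPA-complete.

We use the theorem of Marcus, Spielman and Srivastava \cite{mss} that every
bipartite Ramanujan graph has a double cover that is again Ramanujan. It gives
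connected cubic graphs $H_0=K_{3,3},H_1,H_2,\dots$, each a double cover of the
one before, with second eigenvalue at most $2\sqrt2$. Let $H=H_i$ have $k$
nodes. Then each set of $s\le k/2$ nodes is left by at least $\varepsilon s$
edges, where $\varepsilon=(3-2\sqrt2)/2$.

\begin{lemma}\label{lem:sets}
For $n\ge2$ there is a symmetric triangulation $L$ of $S^n$ of bounded degree,
with $O(k^2)$ vertices if $n=2$ and $O(k)$ vertices if $n\ge3$, and with sets of
cells $X_u$, indexed by the nodes of $H$, such that
\begin{enumerate}[(a)]
\item $X_u=-X_u$, and $X_u$ is connected in the dual graph;
\item $X_u$ meets $X_v$ whenever $uv$ is an edge of $H$;
\item no cell belongs to more than four of the sets.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=2$, divide the boundary of $[-k,k]^3$ into unit squares and subdivide
barycentrically. For $u=1,\dots,k$, let $X_u$ consist of the triangles in the
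squares whose centers have first or second coordinate $\pm(u-\frac12)$. Each
$X_u$ is a union of four belts. Belts in different directions meet on the top
face, and (a)--(c) follow.

Let $n\ge3$. Form $G_j$ by attaching a $3$-cycle at every node of $H_j$, so
that $G_{j+1}$ is a double cover of $G_j$. Embed $G_0$ in $\R P^n$ with every
attached cycle noncontractible. Thicken it to a PL manifold $M_0$ made of
$n$-balls $B_u$, one for each node, which meet in disjoint $(n-1)$-balls $D_e$,
one for each edge. Triangulate $\R P^n$ with these balls as subcomplexes. Let
$M_j$ be the covering space of $M_0$ corresponding to $G_j\to G_0$, with the
lifted triangulation. We shall embed $M_{j+1}$ in the interior of $M_j$.

For each edge $e$ of $G_0$, fix two orientation-preserving PL embeddings
$\psi_{e,0},\psi_{e,1}$ of $D_e$ in its interior, with disjoint images. For
each node $u$ of $G_0$ and each function $s$ from the edges at $u$ to $\Z/2$,
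choose PL embeddings $\varphi_0,\varphi_1:B_u\to B_u$ with disjoint images, such
that $\varphi_a=\psi_{e,a+s(e)}$ on each $D_e$, and $\varphi_a(B_u)$ meets
$\partial B_u$ only in the balls $\varphi_a(D_e)$. To obtain them, join the
centers of the prescribed small balls by two disjoint trees, which is possible
as $n\ge3$. Take regular neighborhoods, and identify these with $B_u$ by the
disc theorem \cite{rourke-sanderson}. Call the closure of the complement of the
two images a {\em block}.

A PL triangulation of the boundary of a compact PL manifold extends over the
manifold \cite{armstrong}. Apply this first to each $D_e$ with the interiors of
its two small balls removed, and then to each block. In this way we triangulate
the finitely many blocks so that they agree with the triangulation of $B_u$,
with its images under $\varphi_0$ and $\varphi_1$, and with one another along
the $D_e$.

Number the two lifts of each node and edge of $G_j$ by $\Z/2$. At each node of
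$G_j$, the incidences among the lifts define a function $s$. Use the
corresponding embeddings in the ball of that node. They fit together to embed
$M_{j+1}$ in the interior of $M_j$, with complement a union of $|V(G_j)|$
blocks.

Thus $\R P^n$ is the union of the fixed exterior of $M_0$, the manifold $M_i$,
and $\sum_{j<i}|V(G_j)|=O(k)$ blocks. Each point lies in a bounded number of
balls and blocks, and these come from a fixed finite list. Subdivide
barycentrically and lift to $S^n$ to obtain $L$. It has bounded degree and
$O(k)$ vertices.

For a node $u$ of $H_i$, let $X_u$ consist of the cells over six balls of
$M_i$: the three of the cycle attached at $u$, and those of the three neighbors
of $u$ in $H_i$. Conditions (b) and (c) are clear. Each ball of $M_i$ lies in
the ball of $M_0$ that it covers, so the attached cycle is still
noncontractible in $\R P^n$. Hence $X_u$ triangulates a connected manifold,
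which gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:worst}]
The upper bounds come from Theorem \ref{thm:main}. For $n=1$, bisection gives
$\td(K)=O(\log N)$. For $n=2$, the graph $\bar K$ embeds in the projective
plane, so it has no $K_7$ minor. Each of its subgraphs with $s$ nodes therefore
has $O(\sqrt s)$ nodes whose removal leaves components of size at most $2s/3$
\cite{ast}. Hence $\td(K)=O(\sqrt N)$. For $n\ge3$, use $\td(K)\le N$.

For the lower bounds it suffices, by averaging, to consider a deterministic
procedure and a random labelling, with $m\le n+1$. If $n=1$, give the label $1$
to $k$ consecutive vertices of a $2k$-cycle; when $m=2$, change the last of
these labels to $2$. Rotation gives $k$ labellings with disjoint sets of
solutions. A procedure making $q$ reads has at most $4^q$ outputs, so to succeed
on half of these labellings it needs $4^q\ge k/2$.

Let $n\ge2$, and take $L$ from Lemma \ref{lem:sets}. Let $K=\sd^rL$, with $r$
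given by Lemma \ref{lem:flow} for $B=16$. Fix a node $u_0$ of $H$ and a cell
$\sigma_0\in X_{u_0}$. Fix also an orientation of $H$, a cell
$\sigma_e\in X_u\cap X_v$ for each edge $e=uv$, and a cell $\tau_u\in X_u$ for
each node $u$. Choose a node $z$ uniformly at random. Then choose
$y\in(\Z/2)^{E(H)}$ uniformly subject to $\partial y=u_0+z$.

For each node $u$, form a list with a term $[\sigma_e]$ for each outgoing edge
with $y_e=1$, a term $-[\sigma_e]$ for each incoming edge with $y_e=1$, and a
term $[\sigma_0]$ if $u=u_0$. The length of the list is odd exactly when $u=z$,
and in that case we append $-[\tau_u]$. There are now at most four terms, which
we group in pairs. Since $-[\sigma]=[-\sigma]$ and $X_u$ is symmetric and
connected, the sum of each pair is $\dv\langle W\rangle$ for a path $W$ in
$X_u$. Choose these paths by a rule depending only on the three bits of $y$ at
$u$, and let $x$ be the sum of all the resulting flows.

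Then $|x|\le16$ and $\dv x=[\sigma_0]-[\tau_z]$, so the leaks are $\pm\tau_z$.
Each label of $\lambda_x$ depends on at most $12$ bits of $y$. A solution
determines $\pm\tau_z$, and hence a list of at most four nodes containing $z$.
It remains to show that, for large $k$, such a list cannot be found with
probability $1/2$ by reading at most $\varepsilon k/8$ bits of $y$.

Let $A$ be the set of edges read at some stage. By expansion, the components of
$H-A$ with at most $k/2$ nodes contain at most $2|A|/\varepsilon\le k/4$ nodes
in all. So there is a {\em large} component, with at least $3k/4$ nodes. The
history $h$ of answers determines, by parity, the component $C_h$ containing
$z$. Let $p_h$ be the size of the binary cycle space of $H-A$ divided by that
of $H$. For every $u\in C_h$, the probability that $z=u$ and the history is $h$
equals $p_h/k$.

Suppose that $C_h$ is large and one more edge is read. If it is not a bridge of
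$H-A$, both answers preserve $C_h$ and halve $p_h$. If it is a bridge, then
$p_h$ is unchanged, and exactly one possible answer leaves $z$ in the large
component. Therefore $\sum p_h=1$, where the sum is over the final histories
with $C_h$ large. It follows that $z$ ends in the large component with
probability at least $3/4$, and that it lies both in that component and in the
output list with probability at most $4/k$. The probability of success is thus
at most $1/4+4/k$.

So for $k>16$, more than $\varepsilon k/96$ labels must be read. The
triangulation $K$ has bounded degree, with $O(k^2)$ vertices if $n=2$ and $O(k)$
vertices if $n\ge3$. Since $k=6\cdot2^i$ for any $i$, the bounds follow for all
large $N$.
\end{proof}

The case $n=1$ of this proof applies to every symmetric cycle. Together with
Theorem \ref{thm:plane} and the joins above, it shows that for fixed
$m\ge\max(12,n+1)$, the cost $Q_m(K)$ has the order of $\td(K)$ on all
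symmetric triangulations of $S^n$ if and only if $n\le2$. We do not know
whether Theorem \ref{thm:plane} holds, with some constant, for $3\le m\le11$.
Nor do we know whether treedepth gives the cost on every symmetric
triangulation in higher dimensions when $m$ is allowed to grow with $K$.

\end{document}
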